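# Finiteness of Floer cohomology on affine log Calabi–Yau varieties via loop rotation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pomerleano proved that the degree-zero symplectic cohomology of an affine log Calabi–Yau variety is finitely generated, and that symplectic and wrapped Floer cohomology are finite modules over it. We give a short proof in which no curve meets the divisor at infinity. The generators exist because the obstruction to constructing them is divisible by every large prime. The proof works over ℤ.

## 1. Introduction

Let $M$ be a smooth complex projective variety of dimension $n$. Let $D$ be a simple normal crossings anticanonical divisor with irreducible components $D_1,\dots,D_k$, and assume that $\sum\kappa_iD_i$ is ample for some $\kappa_i>0$. Put $X=M\setminus D$ and $D_I=\bigcap_{i\in I}D_i$. A *brane* is an exact, graded, spin Lagrangian that is cylindrical at infinity.

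**Theorem A.** *There are classes $\theta_1,\dots,\theta_k\in SH^0(X;\mathbb Z)$ with the following property. For every commutative noetherian ring $R$ and all branes $L_0,L_1$, both $SH^*(X;R)$ and $WF^*(L_0,L_1;R)$ are finitely generated over $R[\theta_1,\dots,\theta_k]$. In particular:*

(a) *$SH^0(X;R)$ is a finitely generated $R$-algebra;*

(b) *$SH^*(X;R)$ is a finitely generated $SH^0(X;R)$-module;*

(c) *$WF^*(L_0,L_1;R)$ is a finitely generated $SH^0(X;R)$-module.*

For a field $R$, statements (a)–(c) are the main theorem of Pomerleano [Po, Theorem 1.1]. We also recover the ring isomorphism in [Po, Theorem 1.2].

**Theorem B.** *Over any field, the associated graded ring of $SH^0(X)$ for the weight filtration of [GP] is the Stanley–Reisner ring $\bigoplus_{v\in\mathbb N^k}H^0(D_{\operatorname{supp}v})$.*

We do not reconstruct the particular log PSS basis that [Po, Theorem 1.2] also provides in characteristic zero.

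### Previous results

The central difficulty is to show that the degree-zero orbits winding around $D$ give cocycles. Pascaleff [Pa] proved this for surfaces. Ganatra and Pomerleano [GP] proved it for Fano $M$ with connected strata.

The only general proof I know is that of [Po], which is still the one quoted in recent work [Bu, HuS]. It counts Floer thimbles tangent to $D$, and it needs:

- logarithmic Gromov compactness;
- transversality for logarithmic bubble trees, obtained with stabilizing divisors;
- the multiplicative spectral sequence of [GP];
- for (c), a normal form for Lagrangians due to McLean and a further local product calculation.

Budur [Bu] proves the degree-zero statement for an algebraic "loop cohomology". Its identification with $SH^*$ is conjectural in general.

### What is new

Our proof of Theorem A uses none of these four tools and no result from [Po]. It needs only the standard symplectic neighbourhood of $D$ and ordinary Floer theory on an exact manifold. It rests on two facts about the action filtration.

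1. *Periodicity.* Multiplication by $\theta_j$ is an isomorphism between consecutive graded pieces that already wind around $D_j$. Its matrix is triangular, by one argument for both orbits and chords.
2. *Divisibility.* Rotating loops by $1/p$ shows that a short differential from degree zero into $p$-fold covered orbits is divisible by $p$.

Now construct the $\theta_i$ in order of increasing action. An obstruction to $\theta_i$ lies on orbits of some winding vector $v$ that involves only earlier divisors. By (1), the earlier classes carry it isomorphically to winding vector $pv$. By (2), it is divisible by every large prime $p$, so it vanishes.

### Credit for ideas

Deducing finiteness from periodicity of an associated graded module is the strategy of [GP, Po]. Separating actions by a perturbation also appears in [Po]. Related periodicity theorems are in [Ue, GS]. Automatic regularity of zero-energy curves is an idea from [Se, CGG], and a remark in [Po, §4.4] suggests a Morse–Bott zero-energy approach to the product.

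Pascaleff used loop rotation through the BV operator. Divisibility by covering multiplicities is familiar from contact homology. The new step is to combine it with periodicity.

## 2. The filtration

### 2.1. Geometry near the divisor

We use the standard model of [McL, §5] and [FMZ], recalled in [GP, §2.1]. Write $\omega=d\lambda$ and let $Z$ be the Liouville field. Our convention is $\iota_{X_H}\omega=-dH$, so $\lambda(X_H)=ZH$. After a deformation of the convex symplectic structure, which does not change the Floer theory, the following hold.

**(G1)** Each $D_i$ has a tubular neighbourhood, whose intersection with $X$ we call $U_i$. There is a radial function $r_i:U_i\to(\kappa_i-\epsilon,\kappa_i)$ tending to $\kappa_i$ at $D_i$. It generates the fibrewise rotation with period $1$, and $Zr_i=r_i$.

**(G2)** The tubular neighbourhoods with $i\in I$ intersect in a polydisc bundle over $D_I$. On $U_I=\bigcap_{i\in I}U_i$ the rotations commute, preserve the $r_i$, and define a free action of $T^I=(\mathbb R/\mathbb Z)^I$. We write this action as $\tau\cdot z$.

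The volume form defining the grading has a simple pole along each $D_i$, and $dz/z$ is rotation invariant. Hence:

**(G3)** The linearized rotations have Maslov index zero.

This is our only use of the Calabi–Yau condition.

Choose $b_i\in(\kappa_i-\epsilon,\kappa_i)$ **linearly independent over $\mathbb Q$**, and put
$$w(\tau)=\sum_i b_i\tau_i,\qquad P_\delta=X\setminus\bigcup_i\{r_i>b_i+\delta\},\qquad P=P_0.$$
For small $\delta\ge0$, the set $P_\delta$ is a compact domain with corners. For $z\in P$ let $I(z)=\{i:r_i(z)=b_i\}$. Let
$$B=\{v\in\mathbb N^k:D_{\operatorname{supp}v}\neq\emptyset\},$$
where $0\in\mathbb N$ and $D_\emptyset=M$.

Fix convex functions $q_i\geq0$ that vanish for $r\le b_i$ and tend to infinity at $\kappa_i$. Then $W=\{\sum q_i(r_i)\le1\}$ is a Liouville domain containing $P$ in its interior. We work in its completion, with radial coordinate $\rho$. Near $\partial W$ this coordinate is determined by $\sum q_i(r_i/\rho)=1$, so there it Poisson commutes with the $r_i$.

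### 2.2. Standard Floer theory

We treat two cases together.

- In the *closed case*, a generator is a 1-periodic orbit, $V=SH^*(X)$, and $g_0=g_1=0$.
- In the *open case*, a generator is a time-one chord from $L_0$ to $L_1$, $V=WF^*(L_0,L_1)$, and $g_i$ is a primitive of $\lambda|_{L_i}$. The $g_i$ are bounded.

The action is
$$A(x)=\int x^*\lambda-\int_0^1H_t(x(t))\,dt+g_0(x(0))-g_1(x(1)).$$
The differential raises degree and lowers action. Hamiltonians are linear in $\rho$ at infinity, with slopes tacitly generic. Coefficients are $\mathbb Z$ unless stated otherwise.

We use the following standard facts; see [Vi, BPS, CO, AbS, Ri].

**(F1)** If $a<a'$ are not actions of generators, $HF_{(a,a')}(H)$ is defined using any small nondegenerate perturbation of $H$. There are long exact sequences for $a<a'<a''$, and continuation maps for $H\le H'$.

**(F2)** Continuation along an increasing path $H_s$ is an isomorphism on $HF_{(a,a')}$ under two conditions: $a$ and $a'$ are never actions, and $ZH_s-H_s>a'+\sup|g_0|+\sup|g_1|$ outside a fixed compact set.

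For constant slope, (F2) is the usual invariance statement. The second condition lets one equalize the slopes by convex bending far out. This creates generators only above the window, and by the maximum principle it does not affect the others.

**(F3)** A closed class for $H$ of action below $a''$ acts by maps
$$HF_{(a,a')}(K)\to HF_{(a+a'',\,a'+a'')}(H+K)$$
when $H$ and $K$ Poisson commute. These products are associative, graded commutative in the closed inputs, and compatible with (F1). In the limit they give the action of $SH^*(X)$ on $V$.

**(F4)** For a $C^2$-small autonomous Morse–Smale Hamiltonian and a time-independent almost complex structure, the Floer trajectories are the gradient lines and are regular. The same holds for the local complex in an isolating neighbourhood [SZ, §7], [HS, §7], [Gi, §3].

### 2.3. The spectrum

A *limit generator* is a pair $(z,\tau)$ with $z\in P$ and $\tau\in\mathbb R_{\ge0}^{I(z)}$, satisfying a closing condition. In the closed case the condition is $\tau\cdot z=z$. In the open case it is $z\in L_0$ and $\tau\cdot z\in L_1$. Its *rotation vector* is $\tau$, and its action is $w(\tau)+g_0(z)-g_1(\tau\cdot z)$.

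**Lemma 1.** *After compactly supported Hamiltonian isotopies of the branes, there is a finite set $C$ with the following properties. Each $c\in C$ has a subset $I(c)\subset\{1,\dots,k\}$, a vector $\tau(c)\in(0,1]^{I(c)}$, and a number $A(c)$, such that:*

(i) *the numbers $A(c,v)=A(c)+w(v)$, for $c\in C$ and $v\in\mathbb N^{I(c)}$, are pairwise distinct;*

(ii) *every limit generator has action $A(c,v)$ and rotation vector $\tau(c)+v$ for some $(c,v)$.*

*Proof.* In the closed case, freeness forces $\tau\in B$. Take $C=\{I:D_I\ne\emptyset\}$, $\tau(I)=\sum_{i\in I}e_i$ and $A(I)=w(\tau(I))$. Then (i) follows from the independence of the $b_i$.

In the open case consider the compact set
$$\Gamma=\{(z,t\cdot z):z\in P,\ t\in T^{I(z)}\}\subset X\times X.$$
Stratify it by $I=I(z)$ and $J=\{i:t_i\ne0\}$. The stratum $(I,J)$ has dimension $2n-|I|+|J|$, and the strata with $J=I$ are open in $\Gamma$.

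Hamiltonian vector fields span every tangent space. So by parametric transversality we may move $L_0$ and $L_1$ to make $L_0\times L_1$ transverse to all strata. It then misses the strata with $J\ne I$, and $C=(L_0\times L_1)\cap\Gamma$ is finite. Each $c\in C$ is uniquely of the form $(z,\tau(c)\cdot z)$ with $\tau(c)\in(0,1)^{I(z)}$. Put $I(c)=I(z)$, and let $A(c)$ be the action of $(z,\tau(c))$. This gives (ii).

Now move each $L_i$ by a small Hamiltonian that is constant near each of the finitely many endpoints. This leaves $C$ unchanged, and it adds arbitrary independent small constants to $g_i$ at those endpoints. Distinct elements of $C$ are distinct pairs of endpoints. So generic constants make the $A(c)$ distinct modulo the countable group $w(\mathbb Z^k)$, which gives (i). ∎

These isotopies do not change the $SH^*$-module $V$. Call $\Sigma=\{A(c,v)\}$ the *spectrum*. It is finite below any bound. In the closed case $\Sigma=w(B)$.

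### 2.4. Hamiltonians

Fix a cutoff $\chi(\rho)$ that equals $1$ on $W$ away from a thin collar of $\partial W$ and vanishes outside $W$. Fix a convex function $h(\rho)\geq0$ that vanishes on $W$ away from this collar and equals $\rho-\rho_0$ wherever $\chi\ne1$, with $\rho_0>0$.

Let $\mathcal H$ be the set of functions
$$H=\chi(\rho)\sum_i f_i(r_i)+\nu h(\rho)\qquad\text{with } ZH\ge H,$$
where $\nu>0$ and each $f_i$ is smooth, convex and zero on $(-\infty,b_i]$. The terms $f_i(r_i)$ are extended by zero outside $U_i$. The elements of $\mathcal H$ are nonnegative and Poisson commute, and $\mathcal H$ is closed under sums and positive multiples.

Call $H$ *$\delta$-sharp* if $ZH-H\ge1/\delta$ outside $P_\delta$. Convexity gives $0\le f_i\le(r_i-b_i)f_i'$, and therefore
$$b_if_i'\ \le\ r_if_i'-f_i\ \le\ r_if_i'.\tag{1}$$
So $H$ is $\delta$-sharp if all $f_i'(b_i+\delta)$ are large and then $\nu$ is large. Adding an element of $\mathcal H$ preserves sharpness, so the $\delta$-sharp Hamiltonians are cofinal.

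We always take $\delta$ so small that $P_\delta$ misses the collar. Then $P_\delta$ is invariant, and the flow on it is $z\mapsto(t\tau)\cdot z$, with rotation vector $\tau_i=f_i'(r_i(z))$.

**Lemma 2.** *Fix $a_0$ and $\eta>0$, and let $\delta$ be sufficiently small. Then every generator of action at most $a_0$ of a $\delta$-sharp Hamiltonian lies in $P_\delta$. Its action and rotation vector are within $\eta$ of $A(c,v)$ and $\tau(c)+v$ for some $(c,v)$.*

*Proof.* The action is $\int(ZH-H)\,dt$ plus bounded endpoint terms, so the generator lies in $P_\delta$. By (1), the integral then lies between $w(\tau)$ and $w(\tau)+\delta\sum\tau_i$. In particular $\tau$ is bounded.

Moreover, $\tau_i>0$ forces $b_i<r_i\le b_i+\delta$. So as $\delta\to0$, any sequence of such generators has a subsequence converging to a limit generator, and the actions converge. Now apply Lemma 1(ii). ∎

For $-\infty\le a<a'<\infty$, define
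$$V_{(a,a']}=HF_{(a+\eta,\,a'+\eta)}(H),$$
where $\eta>0$ is small and then $H$ is sufficiently sharp. This is independent of $H$: by Lemma 2 and (F2), two choices $H,H'$ both continue isomorphically to $H+H'$.

Write $a^-$ for a number slightly below $a$, and put
$$V_{\le a}=V_{(-\infty,a]},\qquad \operatorname{gr}_aV=V_{(a^-,a]}.$$
Then $V=\varinjlim V_{\le a}$. The group $V_{\le a}$ vanishes for $a<\min\Sigma$, and $\operatorname{gr}_aV$ vanishes for $a\notin\Sigma$. The image in $\operatorname{gr}_aV$ of a class in $V_{\le a}$ is its *leading term*.

In the closed case we write $S$ in place of $V$. By (F3), $S_{\le a''}$ acts on all these groups, shifting action by $a''$ and respecting the exact sequences.

## 3. The closed graded pieces

Call $H\in\mathcal H$ *stepped* if $f_i''$ vanishes wherever $f_i'$ is an integer. There are arbitrarily sharp stepped Hamiltonians.

Fix $v\in B$, put $I=\operatorname{supp}v$, and take $H$ stepped and sufficiently sharp. The orbits with action near $w(v)$ fill the compact set
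$$O_v=\{z\in P_\delta:f_i'(r_i(z))=v_i\text{ for all }i\}.$$
Up to a product with intervals, this is a $T^I$-bundle over the complement in $D_I$ of tubular neighbourhoods of the other divisors. Its components correspond to those of $D_I$.

Let $\psi_t$ be the action of $tv\in T^I$. Near $O_v$ we have
$$H=\sum_i v_ir_i-\beta+G,$$
where $\beta$ is a constant and $G\ge0$. The function $G$ vanishes exactly on $O_v$, has zero Hessian there, and has no other critical points nearby.

Fix a $T^I$-invariant compatible almost complex structure $J$ near $O_v$. Let $\widetilde G$ be a small Morse–Smale perturbation of $G$, equal to $G$ away from a small neighbourhood of $O_v$. Perturb $H$ near $O_v$ to
$$\widetilde H_t=\sum_i v_ir_i-\beta+\widetilde G\circ\psi_t^{-1}.\tag{2}$$

**Lemma 3.** *For these data, the complex computing $\operatorname{gr}_{w(v)}S$ is the Morse complex of $\widetilde G$. A critical point $z$ gives the orbit $\psi_t(z)$, with action $\beta-\widetilde G(z)$ and degree equal to the Morse index of $z$. In particular,*
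$$\operatorname{gr}_{w(v)}S\cong H^*(O_v;\mathbb Z).$$

*Proof.* Choose an invariant neighbourhood $N_v$ that retracts onto $O_v$ and on which $G$ is $C^2$-small. As $\widetilde G\to G$, the trajectories in this complex have energy tending to zero. By Gromov compactness they stay in $N_v$.

There the substitution $u(s,t)=\psi_t(u'(s,t))$ turns their equation into Floer's equation for $(\widetilde G,J)$, and (F4) applies. By (G3) there is no degree shift. The linearized flow of $H$ along $O_v$ is the unitary map $d\psi_t$, so the orientation local system is trivial; compare [KvK, Lemma 8.7]. Finally, $O_v$ is the minimum set of $G$, so the Morse complex computes $H^*(N_v)=H^*(O_v)$. ∎

Since $D_j$ is connected, $\operatorname{gr}_{b_j}S^0\cong\mathbb Z$. Call $\theta\in S^0_{\le b_j}$ a *$j$-th boundary class* if its leading term generates this group. We do not yet know that such a class exists.

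## 4. Periodicity

**Proposition 4.** *Let $\theta$ be a $j$-th boundary class. In both the closed and the open case, if $j\in I(c)$ and $v\in\mathbb N^{I(c)}$, then*
$$\theta\cdot:\operatorname{gr}_{A(c,v)}V\longrightarrow\operatorname{gr}_{A(c,v+e_j)}V$$
*is an isomorphism, with any coefficients.*

*Proof.* We choose data for which the chain map is triangular with diagonal entries $\pm1$.

**Step 1: the Hamiltonians.** Put $a=A(c,v)$ and $\mu=\tau_j(c)/2>0$. By Lemma 2, the actions of sharp Hamiltonians cluster as tightly as we wish around the spectrum. So we may speak of the generators *near* a spectral value.

Take $\delta$ so small that the following holds for every $2\delta$-sharp Hamiltonian: generators near $a$ have $\tau_j>\mu$, and generators near $a+b_j$ have $\tau_j>1+\mu$.

Choose a $\delta$-sharp $K$, with profiles $f_i^K$. Then choose a stepped $2\delta$-sharp $H$ whose profiles satisfy, for $r_i\le b_i+3\delta/2$:

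- $f_i^H=0$ for $i\ne j$;
- $(f_j^H)'\le1$, with equality wherever $(f_j^K)'\ge\mu/2$.

This is possible because $(f_j^K)'<\mu/2$ near $b_j$. On the open set
$$\Omega=\{z\in\operatorname{int}P_{3\delta/2}:(f_j^K)'(r_j(z))>\mu/2\}$$
we have $H=r_j-\beta$. Thus $\Omega\subset O_{e_j}$, and the time-one map of $H$ is the identity on $\Omega$.

The generators of $K$ near $a$ start in $\Omega$. So do the generators of $H+K$ near $a+b_j$. Indeed, they lie in $P_\delta$ and satisfy $(f_j^K)'=\tau_j-(f_j^H)'>\mu$.

**Step 2: the perturbations.** Perturb $K$ to a nondegenerate $\widetilde K$. Let $y_1,\dots,y_m$ be its generators near $a$, with starting points $z_1,\dots,z_m\in\Omega$.

Next perturb $H$ as in (2), choosing $\widetilde G\ge0$ with zero set exactly $\{z_1,\dots,z_m\}$. The orbit $x_l$ through $z_l$ has degree $0$ and action $\beta$. All other orbits in the complex computing $S_{\le b_j}$ have smaller action. A generator of Morse $H^0$ contains every local minimum with coefficient $\pm1$. So by Lemma 3, a cocycle representing $\theta$ contains each $x_l$ with coefficient $\pm1$.

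For the output we use the concatenation "$\widetilde H$, then $\widetilde K$". Since $H$ and $K$ commute, it computes the filtered Floer cohomology of $H+K$. We claim that its generators near $a+b_j$ are exactly the concatenations $y_l'=x_l*y_l$.

First leave $H$ unperturbed. For $\widetilde K$ close to $K$, these generators start in $\Omega$, where the time-one map of $H$ is the identity. So the claim holds, and the generators are nondegenerate. When $H$ is then perturbed by a sufficiently small amount, exactly one generator persists near each of them. It is $x_l*y_l$, because $z_l$ is still fixed by the time-one map of $\widetilde H$. This proves the claim. Using (G3), we also get
$$A(y_l')=A(y_l)+\beta,\qquad\deg y_l'=\deg y_l.$$

**Step 3: the product.** The domain is a pair of pants, or a strip with one interior puncture. Choose disjoint bands running from the two inputs to the output and missing the boundary. Let $t_1,t_2\in[0,1]$ be coordinates across the bands, made constant near their edges. Use the Hamiltonian term
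$$\widetilde H_{t_1}\,dt_1+\widetilde K_{t_2}\,dt_2.$$
This is the usual flat connection for the product; compare [AS, §3]. A solution with inputs $x,y$ and output $y'$ has energy exactly $A(x)+A(y)-A(y')$.

A solution of zero energy is a horizontal section. It exists precisely when $x$, $y$ and $y'$ start at the same point, and it is then unique. Since $A(x)\le\beta$, it follows that $y'_{l'}$ can occur in $\theta\cdot y_l$ only if $A(y_{l'})<A(y_l)$ or $l'=l$. For $l'=l$, the only solution is the horizontal section $u_l$ through $z_l$, with closed input $x_l$.

It remains to check that $u_l$ is regular. The linearized connection $\nabla$ on $u_l^*TX$ is flat and symplectic, and it preserves the Lagrangian boundary conditions. The linearized equation is $(\nabla\xi)^{0,1}=0$. For a decaying solution $\xi$, the integral $\int|\nabla\xi|^2$ is a constant multiple of
$$\int d\,\omega(\xi,\nabla\xi),$$
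which is zero by Stokes' theorem. So $\xi$ is parallel and decays, and hence $\xi=0$. The linearized operator is therefore injective. Its index is $\deg y_l'-\deg x_l-\deg y_l=0$, so it is surjective.

Non-horizontal solutions are regular for a generic domain-dependent almost complex structure. Ordering the $y_l$ by action, we obtain a triangular matrix over $\mathbb Z$ with diagonal entries $\pm1$. ∎

## 5. Divisibility

**Proposition 5.** *Let $p$ be an odd prime, $v\in B$, and $a'>w(pv)$. Suppose that $(w(pv),a']$ contains no number $w(pu)$ with $u\in B$. Then the connecting map*
$$\partial:S^0_{(w(pv),a']}\longrightarrow\operatorname{gr}_{w(pv)}S^1$$
*has image in $p\cdot\operatorname{gr}_{w(pv)}S^1$.*

*Proof.* We construct a complex $E$ computing $S_{(w(pv)^-,a']}$ on which the rotation $(\sigma x)(t)=x(t+1/p)$ acts by a chain map.

**Symmetric data.** Take a sufficiently sharp stepped $H$. On a family $O_u$ in this window, $\sigma$ acts as the torus element $u/p$. This element is trivial for the bottom family $u=pv$. For every other family in the window, $u$ is not divisible by $p$. So $u/p$ generates a free $\mathbb Z/p$-action near $O_u$, by (G2).

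In either case we can choose the Morse–Smale function $\widetilde G$ in (2) to be invariant, by choosing it on the quotient. Then $\widetilde H_t$ is $1/p$-periodic. The rotation $\sigma$ fixes the bottom generators and permutes all the others freely.

**Transversality.** Keep the almost complex structures of Lemma 3 on the disjoint neighbourhoods $N_u$, and choose a generic $1/p$-periodic $J_t$ elsewhere. Trajectories within one family stay in its $N_u$ and are regular by Lemma 3.

Any other trajectory $\gamma$ in the window leaves $\bigcup N_u$ and has an end on a freely permuted orbit. Hence none of its nontrivial rotations is an $s$-translate of $\gamma$. We use the regular point theorem [FHS, §4], in its form for several distinct trajectories [KS, §5]. It gives a dense open set of points $(s,t)$ such that:

- $\partial_s\gamma(s,t)\ne0$;
- $\gamma(s,t)\ne\gamma(s',t')$ for every other $(s',t')\in[-\infty,\infty]\times S^1$ with $t'\equiv t\pmod{1/p}$.

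Choose such a point with image outside $\bigcup N_u$. A variation of $J$ supported near $(t,\gamma(s,t))$ and extended $1/p$-periodically affects $\gamma$ only near $(s,t)$. This is exactly what the usual transversality proof [FHS, §5] requires. So generic periodic $J_t$ makes all trajectories in the window regular.

Rotation acts on orientation lines compatibly with gluing. Thus $\sigma$ is a chain automorphism of $E$ with $\sigma^p=1$.

**Algebra.** Let $E'\subset E$ be the bottom subcomplex, and put $Q=E/E'$. Since $p$ is odd, $\sigma$ cannot act on a fixed generator by $-1$. So as $\mathbb Z[\mathbb Z/p]$-modules, $E=E'\oplus Q$, with $E'$ trivial and $Q$ free.

By Lemma 3, $Q$ has no generators of negative degree. Hence $H^0(Q)$ is a subgroup of $Q^0$. It is filtered by action, with successive quotients embedded in the groups $H^0(O_u)$. The map $\sigma$ preserves each component of $O_u$ and has odd order, so it acts trivially on $H^0(O_u)$. Therefore $\sigma$ is a unipotent automorphism of finite order of the free abelian group $H^0(Q)$. Such an automorphism is the identity.

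So each $\xi\in H^0(Q)$ is an invariant element of the free module $Q^0$. It can be written
$$\xi=(1+\sigma+\dots+\sigma^{p-1})\zeta,\qquad\zeta\in Q^0.$$
View $\xi$ and $\zeta$ in $E$, and let $\zeta'$ be the $E'$-component of $d\zeta$. Since $d\xi\in E'$,
$$d\xi=(1+\sigma+\dots+\sigma^{p-1})\zeta'=p\,\zeta'.$$
As $E'$ is torsion free, $\zeta'$ is a cocycle. Hence $\partial\xi=p[\zeta']$. ∎

## 6. Proof of Theorem A

**Proposition 6.** *Boundary classes $\theta_1,\dots,\theta_k$ exist. Moreover, $S^0_{\le a}\to\operatorname{gr}_aS^0$ is surjective for every $a$.*

*Proof.* We first prove the following claim.

> Let $v\in B$, and suppose that a boundary class $\theta_j$ exists for every $j\in\operatorname{supp}v$. Then for every $\ell>0$ the connecting map $\partial:S^0_{(w(v),\,w(v)+\ell]}\to\operatorname{gr}_{w(v)}S^1$ is zero.

Let $\xi$ lie in its source. For an odd prime $p$, put
$$y=\prod_{j\in\operatorname{supp}v}\theta_j^{(p-1)v_j},$$
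with $y=1$ if $v=0$. By repeated use of Proposition 4, multiplication by $y$ is an isomorphism
$$\operatorname{gr}_{w(v)}S\ \cong\ \operatorname{gr}_{w(pv)}S.$$
Also $y\,\partial\xi=\partial(y\xi)$, where $y\xi\in S^0_{(w(pv),\,w(pv)+\ell]}$.

If $w(pu)$ lies in this last window, then $w(v)<w(u)\le w(v)+\ell/p$. Since $w(B)$ is finite below any bound, this is impossible for large $p$. By Proposition 5, $y\,\partial\xi$ is then divisible by $p$, and hence so is $\partial\xi$.

Thus $\partial\xi$ is divisible by every large prime. It lies in $H^1(O_v;\mathbb Z)$, a finitely generated free abelian group, so it is zero. This proves the claim.

By exactness, the claim says that every class in $S^0_{(w(v),a]}$ lifts to $S^0_{(w(v)^-,a]}$.

Number the divisors so that $b_1<\dots<b_k$, and suppose that $\theta_1,\dots,\theta_{i-1}$ exist. There are finitely many $v\in B$ with $w(v)<b_i$, and each is supported in $\{1,\dots,i-1\}$. So a generator of $\operatorname{gr}_{b_i}S^0$ lifts past each of these spectral values in turn. The result is a boundary class $\theta_i\in S^0_{\le b_i}$.

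Once all the $\theta_i$ exist, the claim holds for every $v$. The same lifting then applies to every class in every $\operatorname{gr}_aS^0$. ∎

**Finite generation.** Now take coefficients in a noetherian ring $R$, in either the closed or the open case. Let the variables of $\Lambda=R[t_1,\dots,t_k]$ act on $\operatorname{gr}V=\bigoplus_{a\in\Sigma}\operatorname{gr}_aV$ through $\theta_1,\dots,\theta_k$.

By Proposition 4, $\operatorname{gr}V$ is generated by the pieces $\operatorname{gr}_{A(c)}V$ with $c\in C$. There are finitely many of these, and each is the cohomology of a complex of finite rank. So $\operatorname{gr}V$ is a noetherian $\Lambda$-module.

The leading terms of classes in the groups $V_{\le a}$ span a graded submodule of $\operatorname{gr}V$. Choose finitely many classes $y_l\in V_{\le a_l}$ whose leading terms generate it.

Given $y\in V_{\le a}$, subtract an $R$-linear combination of classes $\theta^uy_l$ with $w(u)+a_l=a$, so as to kill its leading term. The difference comes from $V_{\le a^-}$. Since $\Sigma$ is finite below $a$, repeating this step terminates. So the images of the $y_l$ generate $V=\varinjlim V_{\le a}$ over $R[\theta_1,\dots,\theta_k]$.

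This proves the first assertion of Theorem A, and hence (b) and (c). The degree-zero summand $SH^0(X;R)$ is also a finite module over $R[\theta_1,\dots,\theta_k]$, which gives (a). ∎

## 7. Proof of Theorem B

Work over a field. Theorem B concerns the filtration of [GP], so here we use the construction and Theorem 1.1 of that paper, in the following form.

There is a cofinal sequence of Hamiltonians $H^m$ whose Floer complexes are filtered by $\kappa\cdot v$. Each $H^m$ has slope $\nu_m$ with respect to a Liouville domain $X_m$. This domain is a rounding, as $C^0$-close as we wish, of the domain $P$ with weights $\gamma_m\kappa$, where $\gamma_m<1$ is close to $1$. The slope is not of the form $\gamma_m\kappa\cdot v$. The first page for $H^m$ vanishes in negative degrees, and in degree zero it has dimension
$$N_m=\sum_{\gamma_m\kappa\cdot v<\nu_m}\dim H^0(D_{\operatorname{supp}v}).$$
The direct limit of these spectral sequences is multiplicative and converges to $SH^*(X)$. Its first page in degree zero is canonically the Stanley–Reisner ring.

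It therefore suffices to show that $\dim HF^0(H^m)\ge N_m$, since then no differential leaves degree zero.

Choose $t>0$ so that $[e^{-t}\nu_m,e^t\nu_m]$ contains no $\gamma_m\kappa\cdot v$. Choose our independent weights $b$ close to $\gamma_m\kappa$. Then $X_m$ lies between the images of $P$ under the Liouville flow for times $-t$ and $t$.

The Hamiltonians in $\mathcal H$, lowered by small constants, are cofinal among those that are negative on $P$. So $S_{\le a}$ is the usual action-truncated symplectic cohomology of $P$. This invariant is contravariant under inclusions, and the Liouville flow rescales its actions. For a smooth domain it is the Floer cohomology of the corresponding slope [Vi, CO]. Hence the natural map factors as
$$S^0_{\le e^{-t}\nu_m}\longrightarrow HF^0(H^m)\longrightarrow S^0_{\le e^t\nu_m}.$$
The composite is an isomorphism, since no spectral value lies between the two bounds.

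By Lemma 3, the graded pieces vanish in negative degrees, and $H^0(O_v)$ is spanned by integral classes. All of these lift, by Proposition 6. So both outer spaces have dimension $N_m$, and $\dim HF^0(H^m)\ge N_m$. ∎
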